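\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[square]{natbib}
\usepackage[hidelinks]{hyperref}

\newcommand{\Sub}{\mathsf{Sub}_{\mathit{Alg}}}
\newcommand{\qquot}{\mathsf{Quot}_{\mathit{gen}}}
\newcommand{\co}{\mathit{co}\,}
\newcommand{\id}{\mathit{id}}
\newcommand{\Sym}{\mathsf{Sym}}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\galois}{\;\underset{\phi}{\overset{\psi}{\rightleftarrows}}\;}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{A short proof of the Galois correspondence\\ for $H$-extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

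\begin{document}
\maketitle

\begin{abstract}
Szamotulski constructed a Galois connection between the subalgebras of an
$H$-comodule algebra $A$ and the generalised quotients of the bialgebra $H$,
assuming that $A$ and $H$ are flat Mittag--Leffler modules over the base ring.
We derive this theorem directly from the definitions. Among all right ideals of
$H$ modulo which a given subalgebra is coinvariant there is a smallest one, and
its minimality forces it to be a coideal. The argument needs no assumption on
the module $H$. We also show that the condition on the module $A$ cannot be
relaxed in general.

\medskip
\noindent\textbf{Key-words:} Galois connection, bialgebra, comodule algebra,
generalised quotient, Mittag--Leffler module.
\end{abstract}

\section*{Introduction}

Galois theory was carried over from fields to commutative rings by \citet{CHR}.
Hopf algebras took the place of groups in the work of \citet{CS}, and
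\citet{KT} allowed noncommutative extensions. Galois correspondences for such
extensions were obtained by \citet{OZ} and \citet{Sch} with the help of an
auxiliary Hopf algebra $L(A,H)$.

The main theorem of \citet[Thm~4.2.2]{Sz} works with $H$ itself and does not
require the extension to be Galois. Let $H$ be a bialgebra over a commutative
ring $R$, and let $A$ be an $H$-comodule algebra with coinvariants $B$. The
theorem says that if $A$ and $H$ are flat Mittag--Leffler $R$-modules, then
there is a Galois connection
\begin{equation}\label{eq:connection}
  \Sub(A/B)\galois\qquot(H)
\end{equation}
between intermediate subalgebras and quotients of $H$ by right ideal coideals,
given by
\begin{equation}\label{eq:maps}
  \phi(Q)=A^{\co Q},\qquad
  \psi(S)=\bigvee\{Q\in\qquot(H): S\subseteq A^{\co Q}\}.
\end{equation}

The proof in \citet{Sz} applies the existence criterion for Galois connections
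on complete lattices, so it must show that $\phi$ turns suprema into
intersections. The obstacle is that an intersection of coideals need not be a
coideal. It is overcome in three stages. The case $A=H$ is deduced from the
connection between left coideal subalgebras and generalised quotients of $H$,
and here the assumptions on $H$ are used. The case of $A\otimes H$ follows by
means of dual bases in projective submodules of $A$, which are supplied by a
structure theorem of \citet[Thm~2.9]{HT}. Finally one returns to $A$ through the
coaction. The same three stages occur in the preprints of
\citet{MS1,MS2}. The first of these works over a field. The second already
states the result with a hypothesis on $A$ alone (Theorem~4.1 there), but its
proof again starts from the case $A=H$.

In this note we intersect right ideals instead of coideals. For a fixed $S$
there is a smallest \emph{right ideal} $I$ modulo which $S$ is coinvariant. If
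$\pi:H\to H/I$ is the projection, then the kernels of $\epsilon$ and of
$(\pi\otimes\pi)\Delta$ are two more right ideals with this property. So both
contain $I$, which is to say that $I$ is a coideal, and $\psi(S)=H/I$. This is
the whole proof of Theorem~\ref{thm:main}. It uses none of the three stages, no
lattice theory and no hypothesis on the module $H$. Its only input from module
theory is Lemma~\ref{lem:kernels}, an immediate consequence of the definition of
a flat Mittag--Leffler module. As a by-product we get generators of $I$ for
projective $A$ (Corollary~\ref{cor:generators}). In
Section~\ref{sec:necessity}, on which the proof does not depend, we show that
the remaining hypothesis is needed.

The ingredients have precedents. Lemma~\ref{lem:kernels} is a form of the known
fact that tensoring with a flat Mittag--Leffler module preserves intersections
\citep{RG}; see also \citet[Chap.~2]{Sz}. Over a field, obtaining a coideal from
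a family of representations closed under tensor products is an idea of
\citet{Ri}, developed by \citet{PQ} and, for Hopf images, by \citet{BB}. The
quotient $H/I$ is an analogue of the centraliser of a subset in a representation
of a group scheme \citep[I.2.12]{Ja}, and of the stabilisers for compact quantum
groups studied by \citet[Sec.~2.5]{PR} and \citet{Hu}. A span of coefficients
similar to the one in Corollary~\ref{cor:generators} is shown to be a coideal,
over a field, by \citet[Sec.~3]{BH}. The arguments over a field rely on linear
duality or on the injectivity of a tensor product of injections, and neither is
available over a ring. We avoid both by showing first that the intersection
belongs to the family, and only then taking a tensor square.

\section{Preliminaries}

In this section we fix the terminology, which agrees with that of \citet{Sz}.
Throughout, $R$ is a commutative ring. Modules, linear maps and tensor products
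are over $R$ unless we say otherwise.

\subsection{Galois connections}

Two maps of posets $\psi:P\to P'$ and $\phi:P'\to P$ form a \textbf{Galois
connection} if they reverse the order and satisfy $p\leq\phi\psi(p)$ and
$q\leq\psi\phi(q)$ for all $p\in P$, $q\in P'$. These conditions clearly imply
\begin{equation}\label{eq:adjoint}
  p\leq\phi(q)\iff q\leq\psi(p).
\end{equation}
Conversely, any two maps satisfying \eqref{eq:adjoint} form a Galois connection.
The two inequalities are the cases $q=\psi(p)$ and $p=\phi(q)$. If $p\leq p'$,
then $p\leq\phi\psi(p')$ and so $\psi(p')\leq\psi(p)$; the same argument applies
to $\phi$.

\subsection{Generalised quotients}

Let $H$ be a bialgebra with comultiplication $\Delta$ and counit $\epsilon$. For
a submodule $J\subseteq H$ we write $\pi_J:H\to H/J$ for the projection. We call
$J$ a \textbf{coideal} if the coalgebra structure descends to $H/J$, that is, if
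\begin{equation}\label{eq:coideal}
  \epsilon(J)=0\quad\text{and}\quad(\pi_J\otimes\pi_J)\Delta(J)=0.
\end{equation}
If $J$ is both a coideal and a right ideal, then $H/J$ is a \textbf{generalised
quotient} of $H$. These form a poset $\qquot(H)$, in which
$H/J\preccurlyeq H/I$ means $I\subseteq J$.

\subsection{\texorpdfstring{$H$}{H}-comodule algebras}

An \textbf{$H$-comodule algebra} is an algebra $A$ with a coassociative and
counital algebra map $\delta:A\to A\otimes H$, written
$\delta(a)=a_{(0)}\otimes a_{(1)}$. For a generalised quotient $\pi:H\to Q$ put
\[
  A^{\co Q}=\{a\in A: a_{(0)}\otimes\pi(a_{(1)})=a\otimes\pi(1)\}.
\]
With $B=A^{\co H}$ we call $A/B$ an \textbf{$H$-extension}, and $\Sub(A/B)$
denotes the set of subalgebras of $A$ containing $B$, ordered by inclusion. The
submodule $A^{\co Q}$ contains $B$. It is closed under multiplication, since
$\pi$ is right $H$-linear and so for $a,b\in A^{\co Q}$ we have
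\[
  a_{(0)}b_{(0)}\otimes\pi(a_{(1)})b_{(1)}
  =ab_{(0)}\otimes\pi(b_{(1)})=ab\otimes\pi(1).
\]
Hence $\phi(Q)=A^{\co Q}$ lies in $\Sub(A/B)$.

\section{Flat Mittag--Leffler modules}

We take the same definition as \citet[Chap.~2]{Sz} and draw one consequence from
it.

\begin{definition}
A module $M$ is \textbf{Mittag--Leffler} if the natural map
$M\otimes\prod_\lambda N_\lambda\to\prod_\lambda(M\otimes N_\lambda)$ is
injective for every family of modules $(N_\lambda)$.
\end{definition}

\begin{lemma}\label{lem:kernels}
Let $M$ be a flat Mittag--Leffler module, let $f_\lambda:N\to N_\lambda$ be a
family of linear maps, and put $K=\bigcap_\lambda\ker f_\lambda$. If
$x\in M\otimes N$ is killed by every $\id\otimes f_\lambda$, then its image in
$M\otimes(N/K)$ is zero.
\end{lemma}

\begin{proof}
The maps $f_\lambda$ embed $N/K$ in $\prod_\lambda N_\lambda$. In the composite
\[
  M\otimes(N/K)\longrightarrow M\otimes\prod_\lambda N_\lambda
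  \longrightarrow\prod_\lambda(M\otimes N_\lambda)
\]
the first map is injective because $M$ is flat, and the second because $M$ is
Mittag--Leffler. The composite sends the image of $x$ to zero.
\end{proof}

\section{Galois correspondence for \texorpdfstring{$H$}{H}-extensions}

We can now prove the main theorem.

\begin{theorem}[Galois correspondence for $H$-comodule algebras]\label{thm:main}
Let $H$ be any bialgebra over $R$, and let $A/B$ be an $H$-extension in which
$A$ is a flat Mittag--Leffler $R$-module. Then for every $S\in\Sub(A/B)$ the
supremum in \eqref{eq:maps} exists and is attained, and the maps $\phi$ and
$\psi$ form a Galois connection \eqref{eq:connection}.
\end{theorem}

\begin{proof}
Let $S\in\Sub(A/B)$. Say that a linear map $f:H\to N$ \emph{fixes $S$} if
\[
  s_{(0)}\otimes f(s_{(1)})=s\otimes f(1)\quad\text{for all }s\in S,
\]
that is, if $\id\otimes f$ kills all the elements $\delta(s)-s\otimes1$. Let
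$\mathcal J$ be the set of right ideals $J$ of $H$ such that $\pi_J$ fixes $S$;
it contains $H$. Put
\[
  I=\bigcap_{J\in\mathcal J}J,\qquad\pi=\pi_I.
\]
We apply Lemma~\ref{lem:kernels} to the elements $\delta(s)-s\otimes1$, first
with the family $(\pi_J)_{J\in\mathcal J}$ and then with a single map $f$. This
gives:
\begin{enumerate}
  \item[(a)] $\pi$ fixes $S$;
  \item[(b)] if $f$ fixes $S$ and $\ker f$ is a right ideal, then
        $\ker f\in\mathcal J$, and so $f(I)=0$.
\end{enumerate}

We claim that (b) applies to $\epsilon$ and to $g=(\pi\otimes\pi)\Delta$. Their
kernels are right ideals, since $\epsilon(hk)=\epsilon(h)\epsilon(k)$ and, in
the right $H\otimes H$-module $H/I\otimes H/I$, we have $g(hk)=g(h)\Delta(k)$.
The map $\epsilon$ fixes $S$ by the counit axiom. For $g$, put
$\delta_\pi=(\id\otimes\pi)\delta$ and let $s\in S$. By (a) we have
$\delta_\pi(s)=s\otimes\pi(1)$, so coassociativity gives
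\[
  s_{(0)}\otimes g(s_{(1)})=(\delta_\pi\otimes\id)\delta_\pi(s)
  =s\otimes\pi(1)\otimes\pi(1)=s\otimes g(1).
\]
This proves the claim. Hence $\epsilon(I)=0$ and $g(I)=0$, which is
\eqref{eq:coideal}. Thus $H/I\in\qquot(H)$.

If $I\subseteq J$, then $\pi_J$ factors through $\pi$ and therefore fixes $S$.
So for every $H/J\in\qquot(H)$ we have
\[
  S\subseteq A^{\co H/J}\iff J\in\mathcal J\iff I\subseteq J
  \iff H/J\preccurlyeq H/I.
\]
Consequently $H/I$ is the greatest element of the set in \eqref{eq:maps}, that
is, $\psi(S)=H/I$, and the last display is \eqref{eq:adjoint}.
\end{proof}

\begin{remark}
The theorem for left comodule algebras follows on replacing $\Delta$ by the
opposite comultiplication, which does not change the right ideal coideals.
\end{remark}

Free modules are flat Mittag--Leffler, and hence so are their direct summands.
For these modules, and in particular over a field, the construction is explicit.

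\begin{corollary}\label{cor:generators}
If $A$ is a projective $R$-module, then $\psi(S)$ is the quotient of $H$ by the
right ideal generated by the elements
\[
  \xi(s_{(0)})s_{(1)}-\xi(s)1,\qquad s\in S,\ \xi\in\Hom_R(A,R).
\]
\end{corollary}

\begin{proof}
Since $A$ is a direct summand of a free module, an element of $A\otimes H/J$ is
zero exactly when it is killed by every $\xi\otimes\id$. So a right ideal $J$
belongs to $\mathcal J$ exactly when it contains the listed elements.
\end{proof}

\section{Necessity of the module condition}\label{sec:necessity}

Theorem~\ref{thm:main} assumes nothing about the module $H$. In this section we
show that the assumption on $A$ has to stay, so that the use of
Lemma~\ref{lem:kernels} is not an accident of the proof.

\begin{proposition}
For an $R$-module $M$ the following are equivalent:
\begin{enumerate}
  \item[(i)] $M$ is flat and Mittag--Leffler;
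  \item[(ii)] for every Hopf algebra $H$ and every $H$-extension $A/B$ with
        $A\cong R^2\oplus M$ as a module, the map $\phi$ is part of a Galois
        connection \eqref{eq:connection}.
\end{enumerate}
\end{proposition}

The last paragraph of the proof is a version of a known characterisation of flat
Mittag--Leffler modules by intersections; compare \citet[Sec.~5]{HJ} and
\citet[Thm~4.3.1]{DET}.

\begin{proof}
If (i) holds, then $R^2\oplus M$ is flat Mittag--Leffler and
Theorem~\ref{thm:main} gives (ii). Assume (ii). Let $(K_\lambda)$ be a family of
submodules of a module $N$ with zero intersection, and let $x\in M\otimes N$
have zero image in every $M\otimes(N/K_\lambda)$. We claim that $x=0$.

Let $H=\Sym(N)$ be the symmetric algebra, with the elements of $N$ primitive.
Let $A=R1\oplus Re\oplus M$, with zero multiplication on $Re\oplus M$, and put
\[
  \delta(1)=1\otimes1,\qquad\delta(e)=e\otimes1+x,\qquad
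  \delta(m)=m\otimes1\quad(m\in M).
\]
This is an algebra map because $(Re\oplus M)\otimes H$ has square zero. It is
coassociative and counital because $N$ consists of primitive elements. Each
$Q_\lambda=H/K_\lambda H=\Sym(N/K_\lambda)$ is a generalised quotient with
$A^{\co Q_\lambda}=A$. Write $\psi(A)=H/I$. By \eqref{eq:adjoint} we have
$I\subseteq K_\lambda H$ for all $\lambda$, and $e\in A^{\co H/I}$. The
projection $p:H\to N$ onto the part of degree one maps $K_\lambda H$ into
$K_\lambda$, so $p(I)=0$. Since $x=\delta(e)-e\otimes1$ has zero image in
$A\otimes H/I$, it is killed by $\id\otimes p$. But $\id\otimes p$ is the
identity on the direct summand $M\otimes N$, and the claim follows.

Applied to a product $N=\prod_\lambda N_\lambda$ and the kernels of its
projections, the claim says that $M$ is Mittag--Leffler. For flatness, let
$L'\subseteq L$ be modules and let $y\in M\otimes L'$ have zero image in
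$M\otimes L$. Put $N=L'\oplus L$. The two surjections $N\to L$ given by
$(l',l)\mapsto l$ and $(l',l)\mapsto l'+l$ have kernels with zero intersection,
and after tensoring with $M$ both kill $x=(y,0)$. Hence $y=0$.
\end{proof}

Even for a free module $H$, flatness of $A$ is not enough.

\begin{example}
Let $R=\mathbb Z$, let $H=\mathbb Z[t]$ with $t$ primitive, and let
$A=\mathbb Q[u]$ with $\delta(u)=u\otimes1+1\otimes t$. For $n\geq1$ consider
the generalised quotient $Q_n=H/ntH$. The element
$1\otimes t=\frac1n\otimes nt$ has zero image in $A\otimes Q_n$, so
$A^{\co Q_n}=A$. As $\bigcap_n ntH=0$, a Galois connection would have
$\psi(A)=H$ and hence $A=A^{\co H}$. But $u$ is not coinvariant.
\end{example}

\end{document}
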